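# Deterministic Decremental All-Pairs Approximate Shortest Paths: Stretch 3+ε and Near-Additive Stretch

Claude

*Autonomous unpublished manuscript*

## Abstract

We study **A**ll-**P**airs **A**pproximate **S**hortest **P**aths (APASP) in weighted undirected graphs under edge deletions and weight increases. The fast algorithms known for small or near-additive stretch are randomized and need an oblivious adversary. We give deterministic ones. Let $W_1$ be the heaviest edge weight on a shortest path between the queried vertices.

Our first result is a deterministic $(3+\varepsilon)$-APASP algorithm with $n^{5/2+o(1)}$ total update time. On dense graphs this matches the Thorup–Zwick bound for stretch 3, which Chechik [FOCS'18] attained against an oblivious adversary. The previous deterministic bound for this stretch was $mn^{1+o(1)}$.

Our second result is a deterministic $(1+\varepsilon,\beta_kW_1)$-APASP algorithm with $n^{2+1/k+o(1)}$ total update time, for every fixed $k\ge2$. The constant $\beta_k$ depends only on $k$. Up to this constant, it derandomizes on dense graphs the $(1+\varepsilon,2(k-1)W_1)$ tradeoff that Koveshi, Roditty and Sapir [2026] obtain in the same time.

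Both algorithms are combinatorial and maintain the whole matrix of estimates explicitly.

## 1 Introduction

A decremental $(\alpha,\beta)$-APASP algorithm maintains estimates $d[u,v]$ with
$$\delta(u,v)\le d[u,v]\le\alpha\,\delta(u,v)+\beta,$$
where $\delta$ is the distance in the current graph. The graph has $n$ vertices and initially $m$ edges. The algorithm is measured by its *total update time*.

An *oblivious* adversary fixes all updates in advance. An *adaptive* adversary may react to the answers. The second model is the relevant one when the data structure is a subroutine of another algorithm, and deterministic algorithms work in it automatically.

Koveshi, Roditty and Sapir [KRS26] recently gave the first near-additive decremental algorithms for weighted graphs. Their additive terms depend on the weights $W_1\ge W_2\ge\cdots$ of the edges of a shortest path. Like their predecessors, these algorithms route through randomly sampled pivots. Their paper ends by asking whether the randomness can be removed.

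**Question 1.** *Can a deterministic decremental algorithm achieve small or near-additive stretch within the time bounds known against an oblivious adversary?*

We answer Question 1 affirmatively in two cases on dense graphs: stretch $3+\varepsilon$ at the Thorup–Zwick bound, and near-additive stretch up to the constant in the additive term.

### 1.1 Related Work

**Oblivious adversary.** Chechik [Che18] and Łącki and Nazari [ŁN22] maintain stretch $2k-1+\varepsilon$ in $mn^{1/k+o(1)}$ total time, matching the static oracle of Thorup and Zwick [TZ05]. For unweighted graphs, Henzinger, Krinninger and Nanongkai [HKN16] obtain stretch $(1+\varepsilon,2)$ in $\tilde O(n^{5/2})$ time. (That algorithm assumes an oblivious adversary, although a table in [KRS26] lists it as adaptive.) Dory, Forster, Nazari and de Vos [DFNV24] obtain stretch $2+\varepsilon$ for weighted graphs in $m^{1/2}n^{3/2+o(1)}$ time. The results of [KRS26] include stretch $(1+\varepsilon,2(k-1)W_1)$ in $n^{2-1/k+o(1)}m^{1/k}$ time and stretch $3+\varepsilon$ in $\tilde O(n^{7/3})$ time.

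**Deterministic algorithms.** Bernstein, Probst Gutenberg and Saranurak [BGS21] maintain stretch $1+\varepsilon$ in $mn^{1+o(1)}$ time, which is cubic on dense graphs. Faster algorithms have much larger stretch. Chuzhoy and Saranurak [CS21] obtain constant multiplicative stretch and a superpolylogarithmic additive term in time close to $n^{5/2}$. Chuzhoy [Chu21] obtains polylogarithmic stretch in $m^{1+1/k}$ time. Haeupler, Long and Saranurak [HLS24] improve this stretch to $2^{\mathrm{poly}(k)}$, even for fully dynamic graphs.

We know of no earlier truly subcubic deterministic or adaptive algorithm with stretch $3+\varepsilon$, or with stretch $(1+\varepsilon,O(1))$, even for unweighted graphs.

### 1.2 Our Results

Weights lie in $[1,n^{O(1)}]$. As in [KRS26], the upper bounds hold for every $u$–$v$ path $P$ in the current graph, and in particular for a shortest one. Queries take constant time.

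**Theorem 1.** *For every fixed $\varepsilon>0$, there is a deterministic decremental algorithm with $n^{5/2+o(1)}$ total update time that maintains*
$$\delta(u,v)\le d[u,v]\le(1+\varepsilon)\,w(P)+2\big(w(P)-W_1(P)\big).$$
*In particular, it is a $(3+\varepsilon)$-APASP algorithm.*

**Theorem 2.** *For every fixed integer $k\ge2$ there is a constant $\beta_k=2^{O(k2^k)}$ with the following property. For every fixed $\varepsilon>0$, there is a deterministic decremental algorithm with $n^{2+1/k+o(1)}$ total update time that maintains*
$$\delta(u,v)\le d[u,v]\le(1+\varepsilon)\,w(P)+\beta_kW_1(P).$$

Running both algorithms gives a stretch strictly below 3.

**Corollary 3.** *For some absolute constant $c>0$, there is a deterministic decremental $(3-c)$-APASP algorithm with $n^{5/2+o(1)}$ total update time.*

| Stretch | Total update time for $m=\Theta(n^2)$ | Model | Reference |
|---|---|---|---|
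| $3+\varepsilon$ | $n^{5/2+o(1)}$ | oblivious | [Che18] |
| $3+\varepsilon$ | $\tilde O(n^{7/3})$ | oblivious | [KRS26] |
| $(1+\varepsilon,2(k-1)W_1)$ | $n^{2+1/k+o(1)}$ | oblivious | [KRS26] |
| $1+\varepsilon$ | $n^{3+o(1)}$ | deterministic | [BGS21] |
| $2^{\mathrm{poly}(k)}$ | $n^{2+1/k}$ | deterministic | [HLS24] |
| $3+\varepsilon$ | $n^{5/2+o(1)}$ | deterministic | **Theorem 1** |
| $(1+\varepsilon,\beta_kW_1)$ | $n^{2+1/k+o(1)}$ | deterministic | **Theorem 2** |

### 1.3 Organization

Section 2 fixes notation and Section 3 outlines the ideas. Section 4 solves the central problem in unweighted graphs. Section 5 develops the tools for weights and unbounded depth. Sections 6 and 7 prove Theorems 1 and 2. Section 8 proves Corollary 3 and discusses limitations.

## 2 Preliminaries

**Basic notation.** The graph $G=(V,E,w)$ is simple and undirected. For a set $X$, let $\delta(X,y)=\min_{x\in X}\delta(x,y)$. A subscript $t$ denotes the time. Logarithms are to base 2.

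We repeatedly use that a path present at time $t$ was present at all earlier times, with no larger edge weights. A set is *shrinking* if it only loses elements.

The parameters $k$ and $\varepsilon\le1/6$ are constants, hidden factors may depend on them, and $n$ is sufficiently large. We prove our bounds with $O_k(\varepsilon)$ in place of $\varepsilon$ and rescale at the end.

**Rounding.** We round all weights up to powers of $1+\varepsilon$. This changes our guarantees by a factor of at most $1+\varepsilon$. Each edge now changes $O(\log n)$ times. An update that leaves the rounded weight unchanged is discarded in constant time, which we do not count.

**Single-source distances.** We use one external result.

**Lemma 2.1** ([BGS21, Decremental SSSP theorem]). *Consider an undirected $m$-edge graph with polynomially bounded weight ratio, undergoing edge deletions. For a fixed source and fixed $\varepsilon>0$, a deterministic algorithm explicitly maintains $(1+\varepsilon)$-approximate distances from the source in $m^{1+o(1)}$ total time.*

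To support weight increases, we replace each edge by $O(\log n)$ parallel subdivided copies, one for each rounded weight it may take. We also replace each estimate by the largest value it has had. It then never decreases, and it remains a $(1+\varepsilon)$-approximation.

## 3 Overview and Challenges

**Pivot challenge.** The question in [KRS26] asks for a deterministic pivot set $S$ for which the set $E_S$ stays sparse. Here $E_S$ consists of the edges lighter than the distance from one of their endpoints to $S$.

This cannot be done with few pivots in total. Start from a clique and isolate each vertex as soon as it becomes a pivot. Either $n/2$ vertices are eventually chosen, or a clique on $n/2$ vertices lies in $E_S$. We therefore do not use pivots.

**Congestion challenge.** It is natural to search from every source in a dynamic 3-spanner with $O(n^{3/2})$ edges. But the adversary can keep deleting spanner edges. This can happen $\Theta(n^2)$ times, and each deletion may affect all $n$ sources.

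We start from the spanner of Grossman and Parter [GP17], made dynamic by Bhattacharya, Saranurak and Sukprasert [BSS22]. It splits $V$ into groups of size $\sqrt n$. Every vertex $y$ keeps one neighbor, its *partner*, in each group adjacent to it. An edge $(x,y)$ is replaced by a two-edge path from $x$ to the partner of $y$ in the group of $x$, followed by the edge to $y$.

We give *different sources different partners*. If $y$ has $d$ neighbors in a group, each of them serves about $n/d$ sources. Deleting all these edges, in any order, causes only $O(n\log n)$ reassignments. The two-edge paths are shared by all sources and are maintained once.

**Monotonicity challenge.** A new partner is an inserted edge, and we cannot afford to propagate the resulting decreases. As in Monotone ES-Trees [HKN16], our estimates never decrease. We traverse the replacement path so that the changing edge comes *last*. Everything before it is decremental, so a retained estimate adds no error.

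**Depth challenge.** Long paths and near-additive stretch both require a substitute for pivots. As in [BGS21], we use *cores*, which are shrinking sets of small diameter. We define a core by a majority vote over a coarse table of distances. A short counting argument then shows that few cores are ever created. The algorithm supplies this table itself, from smaller distance scales.

## 4 Unweighted Graphs: Expanding Many Sets

In this section $H$ is an unweighted decremental graph with a permanent loop at every vertex. Let $N(A)$ be the set of vertices with a neighbor in $A$. Let $B(A,c)$ be the set of vertices at distance at most $c$ from $A$. Define
$$\kappa_0=0,\qquad \kappa_{j+1}=\kappa_j(\kappa_j+1)+1 .$$
Thus $\kappa_1=1$, $\kappa_2=3$ and $\kappa_3=13$. By induction, $\kappa_j+1\le2^{2^{j-1}}$ for $j\ge1$.

**Lemma 4.1 (Expansion).** *Fix $j\ge0$. Let $H$ have $\nu=g^j$ vertices, and let $A_1,\dots,A_S$ be shrinking sets of vertices. A deterministic algorithm explicitly maintains shrinking sets $A_s'$ with*
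$$N(A_s)\subseteq A_s'\subseteq B(A_s,\kappa_j)$$
*in $\tilde O((\nu+S)\,\nu g)$ total time.*

Theorem 1 needs only $j=2$. We use induction on $j$. For $j=0$, take $A'_s=A_s$.

**Algorithm Description.** Let $j\ge1$. Fix nested partitions of the vertices into *$i$-groups* of size $g^i$, for $0\le i\le j$. For $0\le i<j$ we maintain a decremental graph $R_i$ whose edges lie inside $i$-groups. It satisfies:

- **(R1)** Two vertices of an $i$-group with a common neighbor in $H$ are adjacent in $R_i$. In particular, $R_i$ has all loops.
- **(R2)** Adjacent vertices of $R_i$ are at distance at most $\kappa_i+1$ in $H$.

The graph $R_0$ consists of the loops.

Given $R_i$, the procedure $\mathrm{Step}_i$ receives shrinking sets $A_s$ and, for each $s$, a fixed $(i+1)$-group $Y_s$. It works as follows.

1. For each $i$-group $C$, apply Lemma 4.1 with index $i$ to the graph $R_i[C]$ and the sets $A_s\cap C$. Let $M_s$ be the union over $C$ of the outputs for $s$.
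2. For each vertex $y$ and each $i$-group $C$ containing a neighbor of $y$, give every $s$ with $y\in Y_s$ a *partner* in $N(y)\cap C$. Distribute these indices $s$ evenly. When an edge is deleted, move the indices that used it, one at a time, to a least loaded remaining neighbor.
3. Initially $A_s'=Y_s$. After steps 1 and 2 have processed a change, remove from $A'_s$ every $y$ that has no partner for $s$ in $M_s$.

To build $R_{i+1}$ for $i+1<j$, run $\mathrm{Step}_i$ with one set for each vertex $x$. Take $A_x=N(x)$, and let $Y_x$ be the $(i+1)$-group of $x$. Join $x$ and $x'$ in $R_{i+1}$ when $x'\in A'_x$ and $x\in A'_{x'}$.

The output of the algorithm is that of $\mathrm{Step}_{j-1}$ on the input sets, with $Y_s=V(H)$.

**Claim 4.2 (Approximation Guarantee).** *$\mathrm{Step}_i$ maintains $N(A_s)\cap Y_s\subseteq A'_s\subseteq B(A_s,\kappa_{i+1})$.*

*Proof.* Let $y\in A'_s$. It has a neighbor in $M_s$. That neighbor is within $\kappa_i$ edges of $R_i$ from $A_s$. By (R2), $y$ is at distance at most $\kappa_i(\kappa_i+1)+1=\kappa_{i+1}$ from $A_s$.

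Conversely, suppose that $y\in Y_s$ is adjacent to $x\in A_s$ at time $t$. This also held at every earlier time $t'$. At time $t'$, the vertex $y$ had a partner $c$ for $s$ in the $i$-group of $x$. Since $y$ was a common neighbor of $x$ and $c$, property (R1) gives $c\in M_s$ at time $t'$. Hence $y$ was never removed. ∎

Applied to $A_x=N(x)$, the claim gives (R1) and (R2) for $R_{i+1}$. This graph is decremental because the sets $A'_x$ shrink. Applied with $i=j-1$, the claim gives the containments of Lemma 4.1.

**Claim 4.3 (Total Update Time).** *$\mathrm{Step}_i$ on $S$ sets takes $\tilde O((\nu+S)\nu g)$ time.*

*Proof.* By induction, step 1 costs
$$(\nu/g^i)\cdot\tilde O\big((g^i+S)g^ig\big)=\tilde O((\nu+S)\nu g).$$

For step 2, let $S_y$ be the number of indices $s$ with $y\in Y_s$. Then $\sum_yS_y=Sg^{i+1}$. Fix $y$ and $C$. The loads on the vertices of $N(y)\cap C$ always differ by at most one. So a deletion that occurs when $|N(y)\cap C|=d$ moves at most $\lceil S_y/d\rceil$ indices. The number of assignments ever made for $(y,C)$ is therefore at most
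$$S_y+\sum_{d=1}^{g^i}\lceil S_y/d\rceil=O(g^i+S_y\log\nu).$$
Summing over all $y$ and all $\nu/g^i$ groups gives $O(\nu^2+S\nu g\log\nu)$. Each assignment takes $O(\log\nu)$ time with a heap.

For step 3, store for each $(s,y)$ the number of its partners in $M_s$. Store for each $(s,c)$ the list of vertices whose partner for $s$ is $c$. Each assignment then causes $O(1)$ counter changes. ∎

There are $j$ invocations of $\mathrm{Step}$, each on $\nu$ or $S$ sets. This completes the proof of Lemma 4.1.

## 5 Tools for Weighted Graphs for Unbounded Depth

A *table* is an explicitly maintained symmetric matrix $T\ge\delta$ with zero diagonal, whose entries never decrease and change $n^{o(1)}$ times each. It is *$\alpha$-accurate up to $b$* if $T[x,y]\le\alpha\,\delta(x,y)$ whenever $\delta(x,y)\le b$.

### 5.1 Cores

**Lemma 5.1.** *Let $\alpha\ge1$, $\lambda\ge4\alpha^2$, $\sigma\ge2$, $N\ge1$, $r_0>0$ and $q=\lceil\log_\sigma n\rceil$. Let $T$ be a table that is $\alpha$-accurate up to $\lambda^qr_0$. Call $x$ crowded if $T[x,z]\le r_0$ for at least $N$ vertices $z$.*

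*In $\sigma n^{2+o(1)}$ total time we can deterministically maintain a family of shrinking sets, called cores, to which new cores may be added. Each core $K$ has a fixed radius $r\in[r_0,\lambda^{q-1}r_0]$ and a fixed region $U\subseteq V$. The following hold.*

1. *Every crowded vertex lies in a core.*
2. *Any two vertices of $K$ are at distance at most $6\alpha r$.*
3. *Every vertex at distance at most $\lambda r/\alpha-4\alpha r$ from $K$ lies in $U$. In particular, $K\subseteq U$.*
4. *Only $\tilde O(\sigma n/N)$ cores are ever created, and their regions have total size $\tilde O(\sigma^2n)$.*

*Proof.* Write $Z(x,r)=\{z: T[x,z]\le r\}$. While some crowded vertex $x$ lies in no core, choose $r=\lambda^ir_0$ with $0\le i<q$ such that
$$|Z(x,\lambda r)|\le\sigma\,|Z(x,r)|.$$
Such an $i$ exists, since otherwise $|Z(x,\lambda^qr_0)|>\sigma^q\ge n$.

Record the current sets $Z=Z(x,r)$ and $U=Z(x,\lambda r)$, and never change them. We call $Z$ the *base*. The new core is
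$$K=\{y:\ T[y,z]\le3\alpha r\text{ for more than half of the }z\in Z\}.$$
It shrinks because $T$ never decreases, and it initially contains $x$. This gives item 1.

Any two vertices of $K$ are within $3\alpha r$ of a common $z\in Z$. This gives item 2.

Suppose that $v$ is within $\lambda r/\alpha-4\alpha r$ of some $y\in K$. This also held when $K$ was created. At that time $\delta(x,y)\le r+3\alpha r\le4\alpha r$, so $\delta(x,v)\le\lambda r/\alpha$. By accuracy, $v\in U$. This gives item 3.

For item 4, group the cores into $O(\log^2n)$ classes, by the radius $r$ and by the power of two $s$ with $s\le|Z|<2s$. We claim that a vertex $z$ lies in at most $4\sigma+1$ bases of each class.

Let $Z_1,\dots,Z_p$ be these bases, created for $x_1,\dots,x_p$ at times $t_1\le\dots\le t_p$. Put
$$B_a=\{z':\delta_{t_a}(z,z')\le2r\}.$$
Then $Z_a\subseteq B_a$ and $B_1\supseteq\dots\supseteq B_p$. At time $t_1$, every vertex of $B_1$ is within $3r$ of $x_1$, so it lies in the first region. Thus $|B_1|\le\sigma|Z_1|<2\sigma s$.

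At time $t_{a+1}$, the vertex $x_{a+1}$ is not in the core with base $Z_a$. Hence at least $s/2$ vertices $z'\in Z_a$ have $T[x_{a+1},z']>3\alpha r$. By accuracy, they have $\delta(x_{a+1},z')>3r$. Since $\delta(x_{a+1},z)\le r$, they are not in $B_{a+1}$. Therefore $|B_a\setminus B_{a+1}|\ge s/2$, which gives $p-1<4\sigma$.

It follows that the bases have total size $\tilde O(\sigma n)$. Item 4 follows because $|Z|\ge N$ and $|U|\le\sigma|Z|$.

For the running time, store the votes for every pair $(y,K)$, and store $|Z(x,r_0)|$ for every $x$. Creating a core costs $\tilde O(n|Z|)$. A change of $T[y,z]$ affects only the $\tilde O(\sigma)$ bases containing $y$ or $z$. The total is $\sigma n^{2+o(1)}$. ∎

### 5.2 Labels at One Distance Scale

Fix a *scale* $D$, a constant $\alpha$, and a table that is $\alpha$-accurate up to $D/2$. Apply Lemma 5.1 with
$$N=1,\qquad\sigma=2^{\sqrt{\log n}},\qquad\lambda=24\alpha^2/\varepsilon,\qquad r_0=\eta:=D/\lambda^{q+1}.$$
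We call the resulting cores *hop cores*. Every vertex lies in one, and their regions have total size $n^{1+o(1)}$. We also have $D/\eta=n^{o(1)}$.

For a hop core $K$ of radius $r$, put $\mu=10\alpha r/\varepsilon$. Its region contains every vertex within $2\mu$ of $K$. Moreover,
$$\eta\le r\qquad\text{and}\qquad 9\alpha r\le\varepsilon D.\tag{1}$$

Write $\lceil a\rceil_\eta$ for $a$ rounded up to a multiple of $\eta$. Values above $D\log n$ are treated as $\infty$. All bounds that we apply are $O(D)$, so this cap does not affect them. Only $n^{o(1)}$ finite values remain.

**Crossing a core.** For each hop core $K$, run Lemma 2.1 on $G[U]$ from a new source joined to the vertices of $K$ by edges of weight $r$. Let $c(K,x)$ be the estimate for $x\in U$ plus $6\alpha r$, rounded up to a multiple of $\eta$. For every $y\in K$,
$$\delta(x,y)\le c(K,x).\tag{2}$$
If $\delta(K,x)\le2\mu$, then a shortest path from $K$ to $x$ lies in $U$, and so
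$$c(K,x)\le(1+\varepsilon)\,\delta(K,x)+9\alpha r.\tag{3}$$
These structures take $\sum|U|^2n^{o(1)}=n^{2+o(1)}$ time in total.

**Labels and offers.** A *source* $X$ is a vertex or a shrinking set, possibly created during the update sequence. Each source assigns a label $\ell(y)$ to every vertex $y$. Labels are determined by *offers*. An offer to $y$ is a multiple of $\eta$ that is at least $\delta(X,y)$.

For each finite multiple $\tau$ of $\eta$ we keep a shrinking set $A_\tau$, initially $V$. When the source is created, and after every update, we process $\tau$ in increasing order. We remove from $A_\tau$ every vertex that has no offer of value at most $\tau$. The label $\ell(y)$ is the least $\tau$ with $y\in A_\tau$.

Every offer that depends on $A_\tau$ will have value greater than $\tau$, so this process is well defined. Labels never decrease, and $\ell(y)\ge\delta(X,y)$. The key property is:

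> **(★)** If $y$ had an offer of value at most $b$ at every time from the creation of the source up to time $t$, then $\ell_t(y)\le b$.

The offer in (★) may be a different one at different times. To implement labels, we count for each $(y,\tau)$ the offers to $y$ of value at most $\tau$. An offer that changes $n^{o(1)}$ times then costs $n^{o(1)}$ in total.

Every source uses the following *hop offers*. Each hop core $K$ offers
$$\min_{x\in U}\big(\ell(x)+c(K,x)\big)$$
to all its vertices. These offers are valid by (2), and they cost $n^{1+o(1)}$ per source.

The next lemma shows that, given hop offers, it suffices to handle one edge at a time.

**Lemma 5.2.** *Let $1\le\kappa\le\alpha$. Let $v_0,\dots,v_p$ be a path at time $t$ with edge weights $w_1,\dots,w_p$. Put $d_j=w_1+\dots+w_j$ and $\varphi_j=b+(\kappa+2\varepsilon)d_j$. Suppose that at time $t$ we have $\ell(v_0)\le b$ and*
$$\ell(v_j)\le\max\{\ell(v_{j-1})+\kappa(w_j+\eta),\ \varphi_j\}\qquad(1\le j\le p).\tag{4}$$
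*Then $\ell(v_p)\le\varphi_p+\varepsilon D$ at time $t$.*

*Proof.* We prove $\ell_t(v_j)\le\varphi_j+\varepsilon D$ by induction on $j$. The case $j=0$ is given.

Let $j\ge1$, and fix a time $t'\le t$ at which the source exists. Let $K$ be a hop core containing $v_j$ at time $t'$, with parameters $r$ and $\mu$. Labels and weights at time $t'$ are at most those at time $t$. So by (3), for every $a\le j$ with $d_j-d_a\le2\mu$, the offer of $K$ at time $t'$ is at most
$$\ell_t(v_a)+(1+\varepsilon)(d_j-d_a)+9\alpha r.\tag{5}$$
Let $a$ be the least index with $d_j-d_a\le\mu$. There are three cases.

**Case (1): $a=0$.** By (1), the value (5) is at most $b+(1+\varepsilon)d_j+\varepsilon D\le\varphi_j+\varepsilon D$.

**Case (2): $a>0$ and $w_a\le\mu$.** Then $\mu<d_j-d_{a-1}\le2\mu$, so $9\alpha r\le\varepsilon(d_j-d_{a-1})$. Use (5) with index $a-1$ and the induction hypothesis. The offer is at most
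$$\varphi_{a-1}+\varepsilon D+(1+2\varepsilon)(d_j-d_{a-1})\le\varphi_j+\varepsilon D.$$

**Case (3): $a>0$ and $w_a>\mu$.** Then $\varepsilon w_a>10\alpha r\ge9\alpha r+\kappa\eta$. By the induction hypothesis for $a-1$, the first term of the maximum in (4) for index $a$ is at most
$$\varphi_{a-1}+\varepsilon D+\kappa w_a+\kappa\eta\le\varphi_a+\varepsilon D-9\alpha r.$$
By (1), the second term satisfies the same bound. Hence (5) is at most $\varphi_j+\varepsilon D$.

So $v_j$ had an offer of at most $\varphi_j+\varepsilon D$ at every such time $t'$. Property (★) completes the induction. ∎

## 6 $(3+\varepsilon)$-APASP

We first construct a table for general $k$. Put $\kappa=\kappa_k$, $\alpha=\kappa+1$ and $g=\lceil n^{1/k}\rceil$. We pad the graphs given to Lemma 4.1 with isolated vertices, so that they have $g^k=O(n)$ vertices.

**Algorithm Description.** We maintain the scales $D=1,2,4,\dots$, up to the first one that exceeds every possible finite distance. After an update, we process them in increasing order.

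At scale $D$, every vertex $u$ is a source, with labels $\ell^D_u$. Let $T_{<D}[u,v]$ be the minimum of $\ell^{D'}_u(v)$ and $\ell^{D'}_v(u)$ over all $D'<D$. The table $T_{<1}$ is zero on the diagonal and infinite elsewhere. Scale $D$ builds its hop cores from $T_{<D}$. Besides hop offers, the source $u$ uses two kinds of offers.

- **Start offers.** The vertex $u$ is offered $0$. Each neighbor $x$ of $u$ is offered $\lceil w(u,x)\rceil_\eta$.
- **Edge offers.** For each positive finite multiple $\omega$ of $\eta$, let $H_\omega$ be the unweighted graph of the edges of weight at most $\omega$, with loops added. Run *one* instance of Lemma 4.1 on $H_\omega$, with $j=k$, for the sets $A_\tau$ of *all* sources and all $\tau$. Every vertex in the output for $A_\tau$ is offered $\tau+\kappa\omega$.

An edge offer is valid because its recipient is within $\kappa$ edges of $H_\omega$ from $A_\tau$. Let $T$ be the table obtained by taking the minimum over all scales.

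**Lemma 6.1 (Approximation Guarantee).** *For every scale $D$, the table $T_{<D}$ is $\alpha$-accurate up to $D/2$. If $P$ is a $u$–$v$ path with first edge $e$ and $w(P)\le D$, then*
$$\ell^D_u(v)\le w(e)+(\kappa+2\varepsilon)\big(w(P)-w(e)\big)+2\varepsilon D.\tag{6}$$

*Proof.* We use induction on $D$. Let $0<\delta(u,v)\le D/2$, and choose a scale $D'$ with $\delta(u,v)\le D'<2\delta(u,v)$. Then $D'<D$. By (6) at scale $D'$,
$$T_{<D}[u,v]\le(\kappa+6\varepsilon)\,\delta(u,v)\le\alpha\,\delta(u,v).$$
So Section 5.2 applies at scale $D$.

Consider an edge $(x,y)$ at time $t$. Put $\omega=\lceil w(x,y)\rceil_\eta$ and $\tau=\ell_t(x)$. At every time up to $t$, the edge was in $H_\omega$ and $x$ was in $A_\tau$. By Lemma 4.1, $y$ was always offered $\tau+\kappa\omega$. By (★),
$$\ell(y)\le\ell(x)+\kappa\big(w(x,y)+\eta\big).\tag{7}$$
Thus (4) holds on every path.

The start offers give the second vertex of $P$ a label of at most $w(e)+\eta$. Apply Lemma 5.2 to the rest of $P$ with $b=w(e)+\eta$. Since $\eta\le\varepsilon D$, we obtain (6). ∎

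In particular, $T\le\alpha\delta$ for all pairs.

**Lemma 6.2 (Total Update Time).** *The table $T$ is maintained in $n^{2+1/k+o(1)}$ time.*

*Proof.* There are $O(\log n)$ scales. At each scale, the hop cores, their shortest-path structures, and the hop offers of all $n$ sources cost $n^{2+o(1)}$.

There are $n^{o(1)}$ graphs $H_\omega$, and each is decremental. Each instance of Lemma 4.1 handles $n^{1+o(1)}$ sets, so it costs $n^{2+o(1)}g$. Each source has $n^{1+o(1)}$ start and edge offers, each changing $n^{o(1)}$ times.

Finally, each label changes $n^{o(1)}$ times. So do the table entries. ∎

**Proof of Theorem 1.** Take $k=2$, so that $\kappa=3$. To avoid stretching the heaviest edge we add a second round, as in [CZ01, KRS26].

At each scale, maintain a second copy of the labels of every source $u$. It has its own hop and edge offers, and its start offer to each vertex $y$ is $\lceil T[u,y]\rceil_\eta$. Let $d[u,v]$ be the minimum over all scales of the second label of $v$ for source $u$. Then $d\ge\delta$, and the total time is $n^{5/2+o(1)}$ as in Lemma 6.2.

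Let $P$ be a $u$–$v$ path, and choose $D$ with $w(P)\le D<2w(P)$. Let $(x,y)$ be a heaviest edge of $P$, with $x$ preceding $y$. Let $P'$ be the part of $P$ from $u$ to $x$, and let $P''$ be the part from $y$ to $v$.

Apply (6) to the path that starts at $y$, crosses the heaviest edge, and follows $P'$ back to $u$. This gives
$$T[u,y]\le W_1(P)+(3+2\varepsilon)w(P')+2\varepsilon D.$$
Since $T$ never decreases, the second label of $y$ is at most $T[u,y]+\eta$. Inequality (7) also holds for the second labels. Lemma 5.2 applied to $P''$ now gives
$$d[u,v]\le W_1(P)+(3+2\varepsilon)\big(w(P)-W_1(P)\big)+4\varepsilon D.$$
This is at most $(1+10\varepsilon)w(P)+2(w(P)-W_1(P))$. Rescaling $\varepsilon$ completes the proof. ∎

## 7 $(1+\varepsilon,\beta_kW_1)$-APASP

We use the degree hierarchy of Dor, Halperin and Zwick [DHZ00], whose decremental versions appear in [DFNV24, KRS26]. Cores take the place of sampled vertices.

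**Algorithm Description.** Maintain the table $T$ and the hop cores of Section 6 with parameter $k$. In this section, put $\sigma=n^{1/(2k)}$ and $N_i=\sigma^i$. We run the following structure for every power of two $W$ up to twice the largest possible weight.

The sources of level $0$ are the vertices. For $1\le i<2k$, the sources of level $i$ are the cores given by Lemma 5.1 for $T$, with
$$N=N_i,\qquad r_0=\alpha W,\qquad\lambda=4\alpha^2.$$
Here $q=2k$, so all these cores have diameter at most
$$\Delta:=2(4\alpha^2)^{2k}\,W.$$

A vertex is *$i$-light* if it has fewer than $N_{i+1}$ incident edges of weight at most $W$. A light vertex stays light, and every vertex is $(2k-1)$-light. A vertex that is not $i$-light is crowded for $N_{i+1}$, so it lies in a core of level $i+1$.

At every scale $D$, each source $X$ of level $i$ maintains labels $\ell_X$. It uses hop offers and the following three kinds of offers.

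- **Start offers.** Each vertex of $X$ is offered $0$.
- **Light offers.** If $y$ is $i$-light, then for each edge $(x,y)$ of weight at most $W$, the vertex $y$ is offered $\ell_X(x)+\lceil w(x,y)\rceil_\eta$.
- **Core offers.** For each core $K$ of level $i+1$, every vertex of $K$ is offered $\min_{x\in X}\ell_K(x)+\lceil\Delta\rceil_\eta$.

Core offers are valid because $K$ has diameter at most $\Delta$. After an update, we process $T$, then the cores, and then the levels in decreasing order. The estimate $d[u,v]$ is the minimum of $\ell_u(v)$ over all $W$ and $D$.

**Lemma 7.1 (Approximation Guarantee).** *Let $X$ be a source of level $i$. Let $P$ be a path from a vertex of $X$ to $v$, with $W_1(P)\le W\le2D$ and $w(P)\le D$. Then*
$$\ell_X(v)\le(1+2\varepsilon)w(P)+F_i,\qquad\text{where }F_i=(2k-i)(\Delta+\eta+\varepsilon D).$$

*Proof.* We use downward induction on $i$, for all times simultaneously. Note that $F_{2k}=0$.

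Let $P=v_0,\dots,v_p$ be the path at time $t$. We verify the hypotheses of Lemma 5.2 with $\kappa=1$ and $b=F_{i+1}+\Delta+\eta$. Since $X$ shrinks, $v_0$ has belonged to $X$ since its creation. So $\ell_X(v_0)=0$.

Fix $j\ge1$ and a time $t'\le t$ at which $X$ exists.

**Case (1): $v_j$ is $i$-light at time $t'$.** It then has a light offer of at most $\ell_{X,t}(v_{j-1})+w_j+\eta$. This is the only case when $i=2k-1$.

**Case (2): $v_j$ is not $i$-light at time $t'$.** It then lies in a core $K$ of level $i+1$. Apply the induction hypothesis at time $t'$ to $K$ and the path $v_j,\dots,v_0$. This gives $\ell_K(v_0)\le(1+2\varepsilon)d_j+F_{i+1}$. Hence $v_j$ has a core offer of at most $b+(1+2\varepsilon)d_j$.

By (★), inequality (4) holds. Lemma 5.2 gives the claim, since $b+\varepsilon D=F_i$. ∎

**Lemma 7.2 (Total Update Time).** *The algorithm takes $n^{2+1/k+o(1)}$ time.*

*Proof.* Lemma 6.2 bounds the cost of $T$ and of the hop cores. Lemma 5.1 bounds the cost of the other cores by $\sigma n^{2+o(1)}$.

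Fix $W$ and $D$. Over the whole update sequence, level $i$ has $\tilde O(\sigma n/N_i)$ sources if $i\ge1$, and $n$ sources if $i=0$. So there are $\tilde O(n)$ sources in all, and their initial sizes sum to $\tilde O(\sigma^2n)$. We count the offers.

- Start and hop offers cost $n^{2+o(1)}$ in total.
- A source of level $i$ ever has at most $nN_{i+1}$ light offers, since each vertex becomes $i$-light once. This gives $\tilde O(\sigma^2n^2)$ offers per level.
- Each source ever has $\tilde O(\sigma^2n)$ core offers, again $\tilde O(\sigma^2n^2)$ in total.
- The minimum in a core offer costs $|X|\,n^{o(1)}$ for each pair $(X,K)$, where $|X|$ is the initial size. This sums to $\sigma^2n^{2+o(1)}$.

Each offer changes $n^{o(1)}$ times. There are $O(\log^2n)$ pairs $(W,D)$, and $\sigma^2=n^{1/k}$. ∎

**Proof of Theorem 2.** Labels never underestimate distances, so $d\ge\delta$. Given a $u$–$v$ path $P$, choose $W$ and $D$ with
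$$W_1(P)\le W<2W_1(P)\qquad\text{and}\qquad w(P)\le D<2w(P).$$
Lemma 7.1 with $i=0$ gives
$$d[u,v]\le\big(1+(8k+2)\varepsilon\big)w(P)+8k(2\alpha)^{4k}\,W_1(P).$$
The initial rounding of the weights at most doubles the additive term. We may therefore take
$$\beta_k=16k\,(2\kappa_k+2)^{4k}=2^{O(k2^k)},$$
which does not depend on $\varepsilon$. Lemma 7.2 gives the time bound, and rescaling $\varepsilon$ completes the proof. ∎

## 8 Discussion: Applications and Limitations

### 8.1 Stretch Below Three

**Proof of Corollary 3.** Run the algorithms of Theorems 1 and 2, the latter with $k=2$, and return the smaller estimate. For a shortest path of weight $\delta$, the estimate is at most both
$$(3+\varepsilon)\delta-2W_1\qquad\text{and}\qquad(1+\varepsilon)\delta+\beta_2W_1 .$$
Average these bounds with weights $\beta_2/(\beta_2+2)$ and $2/(\beta_2+2)$. The terms in $W_1$ cancel, and the stretch is at most $3+\varepsilon-4/(\beta_2+2)$. Take $\varepsilon=c=2/(\beta_2+2)$. ∎

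### 8.2 Limitations of Our Approach

Our answer to Question 1 is partial in three ways.

- The running times do not improve with sparsity. Theorem 1 beats $mn$ only when $m$ is polynomially larger than $n^{3/2}$.
- Theorem 1 matches the Thorup–Zwick bound on dense graphs, but not the $\tilde O(n^{7/3})$ bound stated in [KRS26] for an oblivious adversary.
- The constant $\beta_k$ is far larger than the randomized $2(k-1)$, and the constant $c$ in Corollary 3 is tiny.

The doubly exponential growth of $\beta_k$ comes from the recursion for $\kappa_j$ in Lemma 4.1. Sections 6 and 7 use that lemma as a black box. In particular, replacing $\kappa_j$ by $2j-1$ would settle the following question.

**Question 2.** *Is there a deterministic decremental $(2k-1+\varepsilon)$-APASP algorithm with $n^{2+1/k+o(1)}$ total update time for every $k\ge3$?*
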